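# Bent functions far from normal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gillot, Langevin and Polujan proved that every bent function in 8 variables is affine on a flat of dimension 4. With earlier work, this shows that bentness in $m$ variables guarantees such a flat of dimension $m/2$ exactly when $m\le 8$. We determine the guaranteed dimension for every even $m$, up to a constant factor: it is $\Theta(\log m)$, as for arbitrary Boolean functions. We also answer their question whether all cubic bent functions are weakly normal. There is an explicit counterexample in every even dimension $m\ge22$, and cubic bent functions can fall short of $m/2$ by a linear amount.

## 1. Introduction

A function $f:\mathbb F_2^m\to\mathbb F_2$ is *bent* if all its Walsh coefficients $W_f(\xi)=\sum_x(-1)^{f(x)+\xi\cdot x}$ equal $\pm2^{m/2}$. A *flat* is an affine subspace. Constant functions count as affine, and logarithms are to base 2. Put

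$$\nu(f)=\max\{\dim U:\ U\text{ is a flat on which } f \text{ is affine}\}.$$

A bent function has $\nu(f)\le m/2$. We call it *weakly normal* if equality holds; in [GLP] this is called "normal or weakly normal". Normality was introduced by Dobbertin [Do].

For even $m$, let $\nu^*(m)$ be the minimum of $\nu(f)$ over all bent functions in $m$ variables. Let $\nu_k^*(m)$ be the minimum over those of degree at most $k$.

### Previous results

* It was known that $\nu^*(m)=m/2$ for $m\le6$ (see [GLP]), and Charpin [Ch] proved $\nu_3^*(8)=4$. The main theorem of [GLP], proved by computer, is $\nu^*(8)=4$.
* Bent functions that are not weakly normal were found by Canteaut, Daum, Dobbertin and Leander [CDDL] for $m=14$, and by Leander and McGuire [LM] for $m=10,12$. They were verified by computer. Taking a direct sum with a quadratic bent function preserves the gap $m/2-\nu(f)$, so $\nu^*(m)\le m/2-1$ for all even $m\ge10$. I know of no earlier result in which the gap is unbounded.
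* Whether every cubic bent function is weakly normal was raised by Polujan and Pott [PP, §5]. It is Question 2 in [GLP, §6]. I know of no earlier counterexample.

### New results

**Theorem A.** There are absolute constants $C,c>0$ such that, for every even $m\ge2$,

$$\lfloor\log m\rfloor-1\ \le\ \nu^*(m)\ \le\ C\log m .$$

Moreover, there is a bent function $h$ in $m$ variables such that

$$\big|\mathbb E_{X\in U}(-1)^{h(X)+p(X)}\big|\le2^{-cd}$$

for every flat $U$ of dimension $d\ge C\log m$ and every polynomial $p$ on $U$ of degree at most $cd$.

The lower bound is standard and holds for all Boolean functions. The upper bound replaces $m/2-O(1)$ by the optimal order. In terms of the relative degree of [GLP], the theorem gives $\deg_d(h)>cd$ for all $d\ge C\log m$. In particular $\deg_{m/2}(h)=\Omega(m)$, whereas failure of weak normality only means $\deg_{m/2}(h)\ge2$.

**Theorem B.**

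1. For every even $m\ge22$ there is an explicit cubic bent function in $m$ variables that is not weakly normal.
2. There is $\varepsilon>0$ such that $\nu_3^*(m)\le(\frac12-\varepsilon)m$ for all large even $m$.

**Theorem C.** For fixed $k\ge9$, we have $\nu_k^*(m)=O\big(m^{1/(\lfloor k/3\rfloor-1)}\big)$.

Every polynomial of degree $k$ is constant on a flat of dimension $\Omega(m^{1/(k-1)})$ [CT, Theorem 1]. So the exponent in Theorem C has the correct order, $1/k$.

We also record a short extension of the theorem of [GLP] to all dimensions.

**Proposition D.** Let $f=q+F(\ell_1,\dots,\ell_9)$ be bent in any number of variables, where $\deg q\le2$, the $\ell_i$ are affine and $F$ is arbitrary. Then $f$ is weakly normal. The number 9 cannot be replaced by 10.

Proposition D relies on the computations in [GLP] and [LM]. Theorems A, B and C use no computer calculation. They use the following two published facts.

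**Fact 1** (Cohen and Tal [CT], based on [BHL]). There are constants $C_0,\eta>0$ such that, for all large $n$, some polynomial $\Gamma$ of degree at most 3 on $\mathbb F_2^n$ satisfies $|\mathbb E_U(-1)^\Gamma|\le2^{-\eta j}$ on every flat $U$ of dimension $j\ge C_0\sqrt n$.

**Fact 2** (Wei [We], Keevash and Sudakov [KS]; see also [BHL]). If $S\subseteq\mathbb F_2^n$ and $|S|\ge2^e$ for an integer $e$, then the restrictions to $S$ of the polynomials of degree at most $\rho$ form a space of dimension at least $\sum_{i\le\rho}\binom ei$.

We prove Theorem B first, because the proofs of Theorems A and C start from one fixed function that it provides.

## 2. Three elementary lemmas

In any even dimension, $Q$ denotes the bent function $x_1x_2+x_3x_4+\cdots$. The quantity $\nu$ is unchanged by affine changes of coordinates and by adding affine functions. We often use that a function is affine if its pullback under an affine surjection is affine.

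**Lemma 1.** Every Boolean function $f$ satisfies $2^{\nu(f)}\le\max_\xi|W_f(\xi)|$.

*Proof.* Suppose $f(x)+\xi\cdot x$ is constant on $a+V$. Then the average of $(-1)^{u\cdot a}W_f(\xi+u)$ over $u\in V^\perp$ is $\pm|V|$. ∎

The next lemma slightly extends the direct-sum argument of [CDDL].

**Lemma 2.** If $F(x,y,z)=x\cdot y+f(y,z)$ with $x,y\in\mathbb F_2^n$, then

$$\nu(F)=n+\max_y\nu(f(y,\cdot)).$$

In particular, adding $Q$ in $2n$ new variables increases $\nu$ by exactly $n$.

*Proof.* Fixing $y$ and leaving $x$ free gives "$\ge$". For "$\le$", by induction it suffices to treat $n=1$. Let $F$ be affine on a $d$-flat $U$.

If $y$ is constant on $U$, then $f(y,\cdot)$ is affine on the $z$-projection of $U$, which has dimension at least $d-1$.

Otherwise the $x$-direction is not a direction of $U$, since the derivative of $F$ in that direction is $y$. So the $(d-1)$-flat $U\cap\{y=0\}$ projects injectively to $z$, and $f(0,\cdot)$ is affine on its image. ∎

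The third lemma is a special case of Carlet's indirect sum [Ca].

**Lemma 3.** Let $G_0,G_1$ be bent on $\mathbb F_2^s$. For each $\xi$ there is $e\in\mathbb F_2$ with

$$W_{G_a}(\xi)=(-1)^{ea}\,W_{G_0}(\xi)\qquad(a\in\mathbb F_2).\tag{1}$$

If $g$ is bent and $\ell$ is linear, then $g(y)+G_{\ell(y)}(X)$ is bent.

*Proof.* Equation (1) holds because both coefficients are $\pm2^{s/2}$. In a Walsh coefficient of $g(y)+G_{\ell(y)}(X)$, summing over $X$ first leaves $\pm2^{s/2}$ times a Walsh coefficient of $g$. ∎

**Proof of Proposition D.** We use induction on the even number $m$ of variables. For $m\le8$ the result is in [GLP].

For $m\ge10$, choose a direction $e\ne0$ along which all $\ell_i$ are constant. The derivative $D_ef(X)=f(X+e)+f(X)$ is affine and invariant under translation by $e$. It is nonconstant because $f$ is bent. So there are affine coordinates $(x,y,z)$ in which $e$ is the $x$-direction and $y=D_ef$. In these coordinates $f=xy+f_y(z)$.

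Since $W_f(0,0,\xi)=2W_{f_0}(\xi)$, the function $f_0$ is bent. It has the same form as $f$, so induction and Lemma 2 give $\nu(f)=m/2$.

The 10-variable example of [LM] shows that 9 is best possible. ∎

## 3. Cubic bent functions

### 3.1 A switch between two bent functions

Let $r$ be even and let $t$ be a trilinear form on $\mathbb F_2^r$. Let $\iota(t)$ be the largest dimension of a subspace $\Lambda$ with $t(\Lambda,\Lambda,\Lambda)=0$. For $X=(x,y,u,v,w)\in(\mathbb F_2^r)^5$ and $a\in\mathbb F_2$, define

$$G_a^t(X)=x\cdot\big(v+a(u+v)\big)+y\cdot\big(w+a(v+w)\big)+t(u,v,w)+Q(u)+Q(w).$$

This has degree 3 in $(a,X)$.

Both $G_0^t$ and $G_1^t$ are bent. In a Walsh coefficient of $G_0^t$, summing over $x,y$ fixes $v,w$ and leaves $Q(u)$ plus an affine function of $u$. For $G_1^t$ it fixes $u,v$ and leaves $Q(w)$ plus an affine function of $w$.

The key point is that the large flats of these two functions cannot be parallel when $\iota(t)$ is small. This persists for sums of independent switches.

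**Lemma 4.** Let $t_1,\dots,t_n$ be trilinear forms on $\mathbb F_2^r$, and let $K$ be a subspace of $(\mathbb F_2^{5r})^n$. Suppose that for every $a\in\mathbb F_2^n$ the function $H_a=\sum_iG_{a_i}^{t_i}(X_i)$ is affine on some coset of $K$. Then

$$\dim K\le2rn+\sum_i\iota(t_i).$$

*Proof.* Put $E=(\mathbb F_2^r)^n$ and $t=t_1\oplus\dots\oplus t_n$. Regroup the variables as $x,y,u,v,w\in E$, and write $au=(a_1u_1,\dots,a_nu_n)$. Then

$$H_a=(x,y)\cdot\pi_a(u,v,w)+t(u,v,w)+Q(u)+Q(w),$$

where

$$\pi_a(u,v,w)=\big(v+a(u+v),\ w+a(v+w)\big).$$

Let $W\subseteq E^3$ be the projection of $K$ to $(u,v,w)$. Let $K_0=\{(x,y):(x,y,0,0,0)\in K\}$ and $Z=K_0^\perp\subseteq E^2$. Then

$$\dim K=2rn+\dim W-\dim Z.\tag{2}$$

The derivative of $H_a$ in a direction $(x,y)\in K_0$ is $(x,y)\cdot\pi_a(u,v,w)$, and it is constant on a coset of $K$. Hence

$$\pi_a(W)\subseteq Z\quad\text{for all }a.\tag{3}$$

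Define subspaces of $E$ as follows, where $*$ means "for some value":

$$\Lambda_0=\{u:(u,0,0)\in W\},\quad\Lambda_1=\{v:(*,v,0)\in W\},\quad\Lambda_2=\{w:(*,*,w)\in W\},$$

$$Z_1=\{z:(z,0)\in Z\},\qquad Z_2=\{z:(*,z)\in Z\}.$$

Thus $\dim W=\sum_j\dim\Lambda_j$ and $\dim Z=\dim Z_1+\dim Z_2$. We have

$$\pi_0(u,v,w)=(v,w),\qquad\pi_a(u,0,0)=(au,0),\qquad\pi_a(u,v,0)=(*,av).$$

So (3) gives, for all $a$,

$$\Lambda_1+a\Lambda_0\subseteq Z_1,\qquad\Lambda_2+a\Lambda_1\subseteq Z_2.\tag{4}$$

The cubic part of $H_0$ is $t(u,v,w)$. Take three vectors of $K$ whose projections to $W$ are $(u,0,0)$, $(*,v,0)$ and $(*,*,w)$. The third derivative of $H_0$ in these directions is the constant $t(u,v,w)$. It must vanish, so

$$t(\Lambda_0,\Lambda_1,\Lambda_2)=0.\tag{5}$$

For a subspace $\Lambda\subseteq E$, put

$$L_i(\Lambda)=\{\lambda_i:\lambda\in\Lambda,\ \lambda_j=0\text{ for }j<i\},\qquad R_i(\Lambda)=\{\lambda_i:\lambda\in\Lambda,\ \lambda_j=0\text{ for }j>i\}.$$

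Then $\dim\Lambda=\sum_i\dim L_i(\Lambda)=\sum_i\dim R_i(\Lambda)$. Set

$$A_i=L_i(\Lambda_0),\qquad B_i=R_i(\Lambda_1),\qquad C_i=R_i(\Lambda_2).$$

The vectors defining $A_i$ and $B_i$ can both be nonzero only in position $i$. So (5) gives $t_i(A_i,B_i,C_i)=0$.

Taking $a$ to be the $i$-th unit vector in (4) gives $A_i+B_i\subseteq R_i(Z_1)$ and $B_i+C_i\subseteq R_i(Z_2)$. Therefore

$$
\begin{aligned}
\dim W-\dim Z&\le\sum_i\big[\dim A_i+\dim B_i+\dim C_i-\dim(A_i+B_i)-\dim(B_i+C_i)\big]\\
&=\sum_i\big[\dim(A_i\cap B_i)+\dim(B_i\cap C_i)-\dim B_i\big]\\
&\le\sum_i\dim(A_i\cap B_i\cap C_i)\ \le\ \sum_i\iota(t_i).
\end{aligned}
$$

Now apply (2). ∎

### 3.2 Proof of Theorem B(1)

On $\mathbb F_2^2$ take the forms

$$t=u_1v_1w_1+u_2v_2w_2+u_1v_1w_2,\qquad t'=t+u_1v_2w_1+u_2v_1w_1.$$

For $u\ne0$, both take the value $u_1+u_2+u_1u_2=1$ at $(u,u,u)$. So $\iota(t)=\iota(t')=0$.

We claim that $\iota(t\oplus t')\le1$. A 2-dimensional subspace on which $t\oplus t'$ vanishes would meet both summands trivially. It would therefore be the graph of a linear bijection carrying $t$ to $t'$. This is impossible, because $t'$ is symmetric and $t$ is not.

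Define, in $2+10+10=22$ variables,

$$\boxed{\,h(a_1,a_2,X,X')=a_1a_2+G_{a_1}^t(X)+G_{a_2}^{t'}(X').\,}$$

This function is cubic, and it is bent by two applications of Lemma 3.

Suppose $h$ is affine on an 11-flat $U$. Let $A$ be the projection of $U$ to $(a_1,a_2)$. Let $K$ be the space of directions of $U$ with $a_1=a_2=0$, so that $\dim K=11-\dim A$. There are three cases.

**Case 1: $A=\mathbb F_2^2$.** Here $\dim K=9$. Lemma 4 with $n=r=2$ gives $\dim K\le8$, a contradiction.

**Case 2: $A$ is the line $a_2=a_1$ or the line $a_2=a_1+1$.** Since $t'$ is symmetric,

$$G_{a+1}^{t'}(x,y,u,v,w)=G_a^{t'}(y,x,w,v,u).$$

So on either line, after permuting variables, the two switches add up to the single switch $G_{a_1}^{t\oplus t'}$. Lemma 4 with $n=1$ and $r=4$ gives $\dim K\le9$. But $\dim K=10$.

**Case 3: $a_1$ or $a_2$ is constant on $U$.** Say $a_2$ is constant; the other case is the same.

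The 11-variable function $g(a_1,X)=G_{a_1}^t(X)$ has $\nu(g)\le5$. For flats on which $a_1$ is constant, this follows from bentness. For the other flats, Lemma 4 with $n=1$ and $r=2$ bounds the dimension by $4+1$.

On the hyperplane given by the value of $a_2$, the function $h$ equals $g+G_{a_2}^{t'}(X')$ up to an affine function. Apply Lemma 2 to the term $x'\cdot v'+y'\cdot w'$ if $a_2=0$, and to $x'\cdot u'+y'\cdot v'$ if $a_2=1$. What remains is $g$, plus $Q$ in two new variables, plus an affine function. A second application of Lemma 2 gives $\dim U\le4+1+5=10$, a contradiction.

Thus $\nu(h)\le10$. For larger even $m$, add $Q$ in $m-22$ new variables and use Lemma 2. ∎

### 3.3 Proof of Theorem B(2)

A uniformly random trilinear form on $\mathbb F_2^8$ vanishes on a given 3-dimensional subspace with probability $2^{-27}$. There are fewer than $2^{24}$ such subspaces. So we can fix a form $t$ on $\mathbb F_2^8$ with $\iota(t)\le2$.

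Let $n$ be large and take $\Gamma$ from Fact 1. For $a,b\in\mathbb F_2^n$ and $X_i\in\mathbb F_2^{40}$, put

$$H=a\cdot b+\Gamma(b)+\sum_{i=1}^nG_{a_i}^t(X_i).$$

The function $a\cdot b+\Gamma(b)$ is a Maiorana–McFarland bent function. By Lemma 3, $H$ is a cubic bent function in $42n$ variables.

Let $H$ be affine on a flat $U$. Let $A=a^0+A_0$ be the $a$-projection of $U$, where the subspace $A_0$ has codimension $j$.

**Suppose $j\le n/42$.** Choose a set $I$ of $n-j$ coordinates such that $A$ projects onto $\mathbb F_2^I$. Let $K$ consist of the directions of $U$ with $a=b=0$ and with $X_i=0$ for all $i\notin I$.

For each choice of $(a_i)_{i\in I}$, the function $\sum_{i\in I}G_{a_i}^t(X_i)$ is affine on a coset of $K$. So Lemma 4 gives $\dim K\le18(n-j)$, and

$$\dim U\le18(n-j)+40j+(n-j)+n=20n+21j\le21n-n/2.$$

**Suppose $j>n/42$.** Consider a Walsh coefficient of the restriction of $H$ to the flat $\{a\in A\}$, which contains $U$. Summing over the $X_i$ and using (1), this coefficient has the form

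$$\pm2^{20n}\sum_b(-1)^{\Gamma(b)+\lambda\cdot b}\sum_{a\in A}(-1)^{a\cdot(b+e)}=\pm2^{21n}\,\mathbb E_{b\in e+A_0^\perp}(-1)^{\Gamma(b)+(\lambda+a^0)\cdot b}$$

for some $e,\lambda\in\mathbb F_2^n$.

Split the $j$-flat $e+A_0^\perp$ into two $(j-1)$-flats on each of which the linear term is constant. Fact 1 then bounds the last average by $2^{-\eta(j-1)}$ in absolute value. Lemma 1 gives

$$\dim U\le21n-\eta(n/42-1).$$

In both cases $\nu(H)\le21n-\Omega(n)$. Adding $Q$ in fewer than 42 new variables covers all large even $m$. ∎

## 4. Bent functions with only logarithmic flats

By Theorem B(2), fix an even $s$ and a cubic bent function $f$ on $\mathbb F_2^s$ with $\nu(f)\le s/2-2$. By Lemma 2, the function $P(x,y)=Q(x)+f(y)$ on $\mathbb F_2^{2s}$ satisfies

$$\nu(P)\le s-2.\tag{6}$$

Define the absolute constants

$$\sigma=s+2,\qquad\kappa=4\sigma,\qquad D=4s^2,\qquad\gamma=\frac1{4\kappa\,2^D}.$$

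### 4.1 The construction

Write $X\in\mathbb F_2^{\sigma n}$ as $n$ *blocks* $X_i=(x_i,a_i,b_i)\in\mathbb F_2^s\times\mathbb F_2\times\mathbb F_2$. Let $X_{<i}=(X_1,\dots,X_{i-1})$. Given linear maps $M_i:\mathbb F_2^{\sigma(i-1)}\to\mathbb F_2^s$, put

$$z_i(X)=a_i+P(x_i,\ x_i+M_iX_{<i}),\qquad z=(z_1,\dots,z_n).$$

For a function $R:\mathbb F_2^n\to\mathbb F_2$, define

$$h_R(X)=\sum_{i=1}^n\big(Q(x_i)+b_iz_i(X)\big)+R(z(X)).$$

Here $R$ plays the part of the free function in the Maiorana–McFarland construction. The difference is that the fibres of $z$ will contain no large flats.

**Lemma 5.** For all choices of the $M_i$ and of $R$, the function $h_R$ is bent.

*Proof.* We use induction on $n$; the case $n=0$ is trivial. Consider a Walsh coefficient whose frequencies on $(x_n,a_n,b_n)$ are $(\xi,\alpha,\beta)$.

No $z_i$ depends on $b_n$. Summing over $b_n$ therefore gives a factor 2 and forces $z_n=\beta$, that is,

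$$a_n=\beta+Q(x_n)+f(x_n+M_nX_{<n}).$$

After this substitution, the terms involving $x_n$ are

* $Q(x_n)+\xi\cdot x_n$, if $\alpha=0$;
* $f(x_n+M_nX_{<n})+\xi\cdot x_n$, if $\alpha=1$.

So the sum over $x_n$ is $\pm2^{s/2}(-1)^{\alpha\,\xi\cdot M_nX_{<n}}$, with the sign $\pm$ independent of $X_{<n}$. The whole coefficient is thus $\pm2^{\sigma/2}$ times a Walsh coefficient of $h_{R(\cdot,\beta)}$ on $n-1$ blocks. ∎

### 4.2 The map $z$ takes many values on every large flat

We use the standard cube inequality behind Szemerédi's cube lemma. Let $S$ have density $\mu$ in a flat $U$, and let $\varphi:\mathbb F_2^k\to U$ be a uniformly random affine map. Then

$$\Pr[\varphi(\mathbb F_2^k)\subseteq S]\ge\mu^{2^k}.\tag{7}$$

For $k=0$ this is an equality. Given the linear part on $\mathbb F_2^k$, the two parallel halves of a $(k+1)$-cube have independent uniform base points. So Cauchy–Schwarz gives the induction step.

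**Proposition 6.** For every $n\ge1$, the maps $M_i$ can be chosen so that

$$\Pr_{X\in U}[z(X)=\zeta]\le2n\cdot2^{-\gamma\dim U}$$

for every flat $U\subseteq\mathbb F_2^{\sigma n}$ and every $\zeta\in\mathbb F_2^n$.

The idea is a dimension count. Once $z_i$ is fixed, block $i$ has $s+1$ free coordinates. By (6), keeping $z_i$ constant on a flat imposes at least $s+2$ linear conditions. For random $M_i$, a long run of blocks is therefore overdetermined.

*Proof.* Let $J\ge0$ be minimal with $N:=2\kappa2^J\ge n$. Then $2^J\le n$. We prove the bound $2^{J+1}2^{-\gamma\dim U}$ for $N$ blocks. Setting the first $N-n$ blocks to zero then gives the proposition.

**Step 1: windows.** Call the last $2\kappa$ blocks generation $-1$. For $0\le j<J$, let generation $j$ consist of the $2\kappa2^j$ blocks immediately before generation $j-1$. Divide it into $2\kappa$ intervals of length $2^j$, called *heads*.

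The *checking blocks* of a head of length $\ell$ are the $\kappa\ell$ blocks immediately after it. A head together with its checking blocks is a *window*. The window of a head in generation $j$ lies in generations $j$ and $j-1$.

Colour each head by its position within its generation and by the parity of that generation. There are at most $4\kappa$ colours. Each colour has at most $J$ heads, and their windows are pairwise disjoint.

**Step 2: choice of the $M_i$.** Call a head *bad* if there is an affine map $\varphi:\mathbb F_2^D\to\mathbb F_2^{\sigma N}$ such that:

* the components of $\varphi$ in all blocks before the head are constant;
* the projection of $\varphi$ to the head is injective;
* $z_i\circ\varphi$ is constant for every checking block $i$.

We show that the $M_i$ can be chosen so that no head is bad.

Consider quadruples of linear maps $\xi,\theta:\mathbb F_2^D\to\mathbb F_2^s$ and $\alpha,\beta:\mathbb F_2^D\to\mathbb F_2$. Call a quadruple *admissible* if, for some $x^0,y^0\in\mathbb F_2^s$, the function

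$$\tau\mapsto\alpha\tau+P(x^0+\xi\tau,\ y^0+\theta\tau)$$

is constant.

In that case $P$ is affine on a coset of the image of $(\xi,\theta)$. By (6), the map $(\xi,\theta)$ has rank at most $s-2$, so there are at most $2^{2s(s-2)}2^{(s-2)D}$ choices for it. The map $\alpha$ is determined by $\xi,\theta,x^0,y^0$, which leaves at most $2^{2s}$ choices. There are $2^D$ choices for $\beta$. Hence the number of admissible quadruples is at most

$$2^{2s^2+(s-1)D}=2^{sD-D/2}.\tag{8}$$

Choose the $M_i$ independently and uniformly. Suppose a head of length $\ell$ is bad, and let $\lambda$ be the linear part of a witness $\varphi$. Record the following data:

* the projection of $\lambda$ to the head, for which there are at most $2^{\sigma D\ell}$ possibilities;
* for each checking block $i$, the linear parts $(\xi_i,\theta_i,\alpha_i,\beta_i)$ of the compositions of $x_i$, $x_i+M_iX_{<i}$, $a_i$ and $b_i$ with $\varphi$. This quadruple is admissible.

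Fix any possible value of these data. For each checking block $i$, the data determine the map $\lambda_{<i}$, which is injective, and they require

$$M_i\lambda_{<i}=\xi_i+\theta_i .$$

Each of these equations holds with probability $2^{-sD}$, independently for different $i$. By (8), the head is bad with probability at most

$$2^{\sigma D\ell}\,\big(2^{-D/2}\big)^{\kappa\ell}=2^{-\sigma D\ell}.$$

Summing over all heads gives at most $2\kappa\sum_{j\ge0}2^{-\sigma D2^j}\le4\kappa2^{-\sigma D}<1$. Fix maps $M_i$ for which no head is bad.

**Step 3: one window.** Let $U$ be a flat of dimension $d$, let $X$ be uniform on $U$, and fix $\zeta$. Let $d_i$ be the dimension of the projection of $U$ to the first $i$ blocks.

For a head $I=\{p+1,\dots,p+\ell\}$, put $e_I=d_{p+\ell}-d_p$. Let $\mathcal E_I$ be the event that $z_i(X)=\zeta_i$ for all checking blocks $i$ of $I$.

Condition on any value of $X_1,\dots,X_p$. Then $X$ is uniform on a flat $U'$ whose projection to $I$ has dimension $e_I$. Let $\mu$ be the density of $\mathcal E_I$ in $U'$.

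By (7), a random affine map $\mathbb F_2^D\to U'$ has image in $\mathcal E_I$ with probability at least $\mu^{2^D}$. Since $I$ is not bad, the projection of any such map to $I$ is not injective. But the projection of a random affine map fails to be injective with probability at most $2^{D-e_I}$. Hence $\mu^{2^D}\le2^{D-e_I}$, and so

$$\Pr[\mathcal E_I\mid X_1,\dots,X_p]\le2\cdot2^{-e_I/2^D}.\tag{9}$$

**Step 4: many windows.** The heads cover all but the last $2\kappa$ blocks, so $\sum_Ie_I\ge d-2\kappa\sigma$. Choose a colour whose heads contribute at least $(d-2\kappa\sigma)/(4\kappa)$ to this sum.

The windows of this colour are disjoint intervals, and $z_i$ depends only on $X_1,\dots,X_i$. So the events belonging to earlier windows are determined by the conditioning in (9), and the bounds (9) multiply:

$$\Pr[z(X)=\zeta]\le2^J\,2^{-\gamma(d-2\kappa\sigma)}\le2^{J+1}2^{-\gamma d}.\qquad∎$$

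### 4.3 Proof of Theorem A

**Lower bound.** Let $k=\lfloor\log m\rfloor-1$, so that $2^k+k\le m$. Every Boolean function has a level set of density at least $1/2$. By (7), a random affine map $\mathbb F_2^k\to\mathbb F_2^m$ has image in that set with probability at least $2^{-2^k}\ge2^{k-m}$. The map fails to be injective with probability less than $2^{k-m}$. So the function is constant on some $k$-flat.

**Upper bound.** Choose $c\in(0,\frac12)$ whose binary entropy is at most $\gamma/8$. In particular $c\le\gamma/8$. Put $C=\max(24/\gamma,\,1/c)$. If $m<\sigma$, then $C\log m>m$ and there is nothing to prove.

Otherwise write $m=\sigma n+m'$ with $0\le m'<\sigma$; the number $m'$ is even. Choose the $M_i$ by Proposition 6. Let $h$ be $h_R$ plus $Q$ in $m'$ new variables. By Lemma 5, $h$ is bent for every $R$.

Let $U\subseteq\mathbb F_2^m$ be a flat of dimension $d\ge C\log m$, and put $L=2^{\gamma d/8}$. Then $L\ge m^3\ge8$. The projection of $U$ to the $n$ blocks has dimension at least $d-\sigma$. So, for every $\zeta$,

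$$\mu_\zeta:=\Pr_{X\in U}[z(X)=\zeta]\le4m\,2^{-\gamma d}\le2^{-\gamma d/2}=L^{-4}.\tag{10}$$

Choose $R$ uniformly among all Boolean functions on $\mathbb F_2^n$. For a fixed function $p$ on $U$,

$$\mathbb E_U(-1)^{h+p}=\sum_\zeta w_\zeta(-1)^{R(\zeta)},$$

where the $w_\zeta$ do not depend on $R$ and $|w_\zeta|\le\mu_\zeta$. By (10), $\sum_\zeta w_\zeta^2\le L^{-4}$. Hoeffding's inequality gives

$$\Pr_R\Big[\big|\mathbb E_U(-1)^{h+p}\big|>1/L\Big]\le2\exp(-L^2/2).$$

There are at most $2^{m(d+1)}\le2^L$ flats of dimension $d$. On each, the polynomials of degree at most $cd$ form a space of dimension $\sum_{i\le cd}\binom di\le L$. So the probability of a failure in dimension $d$ is at most

$$2^{2L+1}\exp(-L^2/2)\le1/L\le m^{-3}.$$

There are at most $m$ values of $d$, so some $R$ works for all of them. Since $1/L\le2^{-cd}$, this proves the correlation bound.

Finally, $cd\ge1$, so the bound applies to all affine $p$. Thus $h$ is not affine on any flat of dimension at least $C\log m$. ∎

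### 4.4 Proof of Theorem C

Use the same construction, but choose $R$ uniformly among the polynomials of degree at most $\rho=\lfloor k/3\rfloor$. Each $z_i$ has degree at most 3, so $\deg h\le\max(4,3\rho)\le k$.

Let $U$ be a flat of dimension $d\ge C\log m$, and put $e=\lfloor\gamma d/2\rfloor$. By (10), $|z(U)|\ge2^e$. By Fact 2, the restriction of $R\circ z$ to $U$ is uniform in a space of dimension at least $\binom e\rho$.

There are $2^{d+1}$ affine functions on $U$ and at most $2^{m(d+1)}$ choices of $U$. So $h$ is affine on some $d$-flat with probability at most

$$2^{(m+1)(d+1)-\binom e\rho}.$$

This is less than 1 for $d=\lceil C_km^{1/(\rho-1)}\rceil$, provided $C_k$ is large enough in terms of $k$. ∎

## 5. What remains open

Theorems A, B(2) and C are existence results, and their constants have not been optimised. We do not know whether $\nu^*(m)=(1+o(1))\log m$, or whether $\nu_3^*(m)=o(m)$.

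The least dimension of a cubic bent function that is not weakly normal lies between 10 and 22. By Proposition D, its cubic part must depend on at least ten independent linear forms.

We do not settle the conjecture of [GLP] that all 8-variable quartics, bent or not, are affine on a 4-flat.

## References

[BHL] I. Ben-Eliezer, R. Hod, S. Lovett, Random low-degree polynomials are hard to approximate, *Comput. Complexity* 21 (2012), 63–81.

[Ca] C. Carlet, On the secondary constructions of resilient and bent functions, in *Coding, Cryptography and Combinatorics*, Birkhäuser, 2004, 3–28.

[CDDL] A. Canteaut, M. Daum, H. Dobbertin, G. Leander, Finding nonnormal bent functions, *Discrete Appl. Math.* 154 (2006), 202–218.

[Ch] P. Charpin, Normal Boolean functions, *J. Complexity* 20 (2004), 245–265.

[CT] G. Cohen, A. Tal, Two structural results for low degree polynomials and applications, *APPROX/RANDOM 2015*, 680–709; arXiv:1404.0654.

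[Do] H. Dobbertin, Construction of bent functions and balanced Boolean functions with high nonlinearity, *Fast Software Encryption 1994*, LNCS 1008, 61–74.

[GLP] V. Gillot, P. Langevin, A. Polujan, Normality of 8-bit bent functions, arXiv:2504.21779.

[KS] P. Keevash, B. Sudakov, Set systems with restricted cross-intersections and the minimum rank of inclusion matrices, *SIAM J. Discrete Math.* 18 (2005), 713–727.

[LM] G. Leander, G. McGuire, Construction of bent functions from near-bent functions, *J. Combin. Theory Ser. A* 116 (2009), 960–970.

[PP] A. Polujan, A. Pott, Cubic bent functions outside the completed Maiorana–McFarland class, *Des. Codes Cryptogr.* 88 (2020), 1701–1722; arXiv:1908.11271.

[We] V. K. Wei, Generalized Hamming weights for linear codes, *IEEE Trans. Inform. Theory* 37 (1991), 1412–1418.
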